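\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sa}{\mathsf a}

\title{Pointwise Bounds in the Three-Dimensional Gauss Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The three-dimensional Gauss circle problem asks for the size of the
discrepancy $P_3(x)$ between the number of lattice points in a ball of radius
$\sqrt x$ and its volume. We prove $P_3(x)\ll x^{361/552+\epsilon}$ without
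using any zero-free half-plane, improving the exponent $55/84$ of Bellotti and
Kerr. The new ingredient is a near-orthogonality estimate for Farey arcs that
goes beyond Jutila's bound. The same estimate bounds the partial sums of the
normalized coefficients of half-integral weight cusp forms by
$x^{5/14+\epsilon}$. This gives the exponent $17/28$ for the sphere problem
weighted by a spherical harmonic.
\end{abstract}

\maketitle

\section{Introduction}

Write $r_3(n)$ for the number of $p\in\Z^3$ with $|p|^2=n$, and put
\[
  S_3(x)=\sum_{0\le n\le x}r_3(n)=\frac{4\pi}{3}x^{3/2}+P_3(x).
\]
It is conjectured that $P_3(x)\ll x^{1/2+\epsilon}$. Jarn\'ik~\cite{Jar} showed
that this is true in mean square. Hulse, Kuan, Lowry-Duda and
Walker~\cite{HKLW} refined his result to an asymptotic formula with two main
terms and a power saving.

Pointwise bounds are much further from the conjecture. Chen~\cite{Chen} and
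Vinogradov~\cite{Vin} reached the exponent $2/3$. Chamizo and Iwaniec~\cite{CI}
brought character sums into the problem and obtained $29/44$, which
Heath-Brown~\cite{HB} lowered to $21/32$. Recently Bellotti and Kerr~\cite{BK}
proved the exponent $55/84=0.65476\ldots$. Our first result improves on this.

\begin{theorem}\label{thm:sphere}
For every $\epsilon>0$,
\[
  P_3(x)\ll_\epsilon x^{\frac{361}{552}+\epsilon},
  \qquad \tfrac{361}{552}=0.65398\ldots.
\]
\end{theorem}

\begin{remark}
The gain is small, and the conjecture remains far out of reach. Moreover,
Theorem~\ref{thm:sphere} is a record only among bounds that avoid the zero-free
half-planes announced in late 2026. Using the half-plane $\Re s>7/8$
of~\cite{OAI}, Bellotti and Kerr reach $0.65222\ldots$. They also record the
exponent $5/8$ under the Riemann hypothesis for Dirichlet $L$-functions, a proof
of which has been announced~\cite{Alp}. We use neither announcement.
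\end{remark}

If the lattice points are weighted by a spherical harmonic, the theta series
becomes a cusp form of half-integral weight. Dirichlet $L$-functions no longer
govern the problem, and here our method gives a larger gain.

\begin{theorem}\label{thm:cusp}
Let $f(z)=\sum_{n\ge1}\lambda(n)n^{(\kappa-1)/2}e(nz)$ be a holomorphic cusp form
of half-integral weight $\kappa\ge5/2$ on $\Gamma_0(\ell)$, $4\mid\ell$, with any
character. For every $\epsilon>0$,
\[
  \sum_{n\le x}\lambda(n)\ll_{f,\epsilon}x^{\frac5{14}+\epsilon}.
\]
\end{theorem}

The expected exponent is $1/4$. The unproved bound $\lambda(n)\ll n^\epsilon$
would give $1/3$. The classical argument gives $2/5$ from the Rankin--Selberg
estimate, and $7/18$ from the Weyl bound $\lambda(n)\ll n^{1/6+\epsilon}$. A
bound of Jutila's strength for short sums gives $3/8$. Theorem~\ref{thm:cusp}
has $5/14=0.357\ldots$.

\begin{corollary}\label{cor:harmonic}
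Let $Y$ be a harmonic homogeneous polynomial of positive degree in three
variables. Then
\[
  \sum_{\substack{p\in\Z^3\\0<|p|^2\le x}}Y(p/|p|)
  \ll_{Y,\epsilon}x^{\frac{17}{28}+\epsilon}.
\]
\end{corollary}

Here $17/28=0.607\ldots$. The best earlier exponent known to us is Zheng's
$83/128=0.648\ldots$~\cite{Zh}.

\section*{Description of Methodology and Outline of Paper}

We follow Chamizo and Iwaniec in separating a smoothed count from sums over
short intervals. In \S\ref{sec:decomposition} the short sums are reduced to
blocks $\cB(K,Q)$, where $K$ is the length of the interval and $Q$ is the size
of the modulus in the singular series. Bellotti and Kerr estimate such blocks by
the Weyl bound for $L$-functions and by the quadratic large sieve. We adapt
these two estimates to our blocks in \S\ref{sec:arithmetic}.

Our contribution is a third estimate, proved in \S\ref{sec:farey}. Each block is
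a sum over fractions $q/a$. We cut the fractions into Farey arcs, move every arc
to a common interval by $\mathrm{SL}_2(\Z)$, and apply Cauchy's inequality.
Bounding the inner products of different arcs trivially gives a version of
Jutila's estimate~\cite{Jut}; see~\cite{EK} for its form in short intervals.

The new observation concerns the integer translates of two fixed arcs. Their
inner products form a matrix whose phase, up to harmless terms, is a constant
divided by $(k+\alpha)(k'+\beta)$. Such a matrix exhibits cancellation against
arbitrary coefficients. We prove this in \S\ref{sec:bilinear} by the method of
Fouvry and Iwaniec~\cite{FI} and Robert and Sargos~\cite{RS}. Jutila's bound has
been improved before, for $L$-functions in the $t$-aspect, by a delta
method~\cite{HMSS}.

The two theorems are deduced in \S\ref{sec:sphere} and \S\ref{sec:cusp}.

\section*{Directions for Further Research}

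The exponent in Theorem~\ref{thm:sphere} is attained at $K=x^{13/69}$. It would
improve with any strengthening of Lemma~\ref{lem:bilinear} near
$\Lambda=K^{36/13}$. The exponent in Theorem~\ref{thm:cusp} is attained at both
$K=x^{1/7}$ and $K=x^{2/7}$. We do not treat cusp forms of weight $3/2$, which
would be needed for general rational ellipsoids.

\section{Decomposition of $P_3(x)$}\label{sec:decomposition}

Throughout, $R=\sqrt x$ is large, $e(t)=e^{2\pi it}$, and
$\widehat\Phi(\xi)=\int\Phi(u)e(-u\xi)\,du$. The value of $\epsilon$ may change
from line to line. A quantity is \emph{negligible} if it is smaller than every
fixed negative power of the large parameter.

\subsection{Dyadic cutoffs}

Fix a real even Schwartz function $\psi$ such that $\widehat\psi$ equals $1$ on
$[-1,1]$ and is supported in $[-2,2]$. Put
\[
  \eta(u)=\int_u^\infty\psi(v)\,dv,\qquad \Phi(u)=\eta(2u)-\eta(u).
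\]
Then $\Phi$ is a Schwartz function, and $\widehat\Phi$ is supported in
$1\le|\xi|\le4$. Given $K_0\in[R^{1/10},R^{2/3}]$, let $K$ run over the numbers
$K_0/2^j\ge R^{1/10}$ with $j\ge0$. If $c(n)\ll n^\beta$, telescoping gives
\begin{equation}\label{eq:dyadic}
  \sum_{n\le x}c(n)=\sum_{n\ge1}c(n)\eta\Big(\frac{n-x}{K_0}\Big)
  +\sum_K\sum_{n\ge1}c(n)\Phi\Big(\frac{n-x}{K}\Big)+O(R^{1/10}x^\beta).
\end{equation}

Fix also a smooth real $W$, supported in $[1/2,2]$, such that $\sum_QW(q/Q)=1$
for $q\ge1$. Here $Q$ runs over $1,2,4,\dots$. Both theorems will be reduced to
sums of the shape
\begin{equation}\label{eq:Sigma}
  \Sigma=\sum_{\substack{a,q\ge1\\(a,q)=1}}\mu(a,q)\,
  \omega\Big(\frac aA,\frac qQ\Big)e\Big(\frac{ya}{q}\Big),\qquad A=\frac QK,
\end{equation}
where $\mu$ is bounded and $\omega$ is smooth and supported in $[1/8,8]^2$. The
sum is empty unless $A\ge1/8$.

\subsection{The smooth part}

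For Theorem~\ref{thm:sphere} we take
\[
  \delta=\frac{85}{276},\qquad K_0=R^{1-2\delta}=R^{53/138}.
\]
Our goal is $P_3(x)\ll R^{1+\delta+\epsilon}$.

\begin{lemma}[{\cite[Lemma 4.1]{BK}}]\label{lem:BKexp}
Let $v$ be smooth and supported in $(1/2,2)$, and let $(\sigma_1,\sigma_2)$ be an
exponent pair. For $\rho\ge2$ and $1\le N\le\rho^2$,
\[
  \sum_{n}r_3(n)v(n/N)e(\rho\sqrt n)\ll\rho^\epsilon
  \big(N^{5/4}+\rho^{(1+\sigma_1)/4}N^{7/8+\sigma_2/4-\sigma_1/8}\big).
\]
\end{lemma}

The pairs $(2/7,4/7)$ and $(1/6,2/3)$ make the last term $\rho^{9/28}N^{55/56}$
and $\rho^{7/24}N^{49/48}$. Their geometric mean with weights $7/13$ and $6/13$
is $\rho^{4/13}N$. Hence
\begin{equation}\label{eq:VN}
  \frac1N\sum_{n}r_3(n)v(n/N)e(\rho\sqrt n)\ll\rho^\epsilon(N^{1/4}+\rho^{4/13}).
\end{equation}

\begin{lemma}\label{lem:smooth}
We have
$\sum_{n\ge0}r_3(n)\eta((n-x)/K_0)=\frac{4\pi}3x^{3/2}+O(R^{1+\delta+\epsilon})$.
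\end{lemma}

\begin{proof}
The sum equals $\int\psi(u)S_3(x+K_0u)\,du$. With negligible error, multiply
$\psi$ by a smooth even cutoff to $|u|\le R^\epsilon$, and apply Poisson
summation in $\Z^3$. Since $\psi$ is even, the zero frequency gives
$\frac{4\pi}3x^{3/2}+O(1+K_0^2/R)$.

Put $\rho=\sqrt{x+K_0u}$. A frequency $\xi$ with $|\xi|^2=n\geq1$ contributes the
integral over $u$ of the cut-off $\psi$ against
\[
  -\frac{\rho\cos(2\pi\rho\sqrt n)}{\pi n}
  +\frac{\sin(2\pi\rho\sqrt n)}{2\pi^2n^{3/2}}.
\]
As $d\rho/du\asymp K_0/R$, integration by parts shows that the terms with
$n>R^{2+\epsilon}/K_0^2=R^{4\delta+\epsilon}$ are negligible. Split the remaining
terms dyadically and apply~\eqref{eq:VN}. They contribute
$O(R^{1+\epsilon}(R^\delta+R^{4/13}))$, and $4/13<\delta$.
\end{proof}

\subsection{The singular series}

For $(a,q)=1$, define
\[
  \cG(a,q)=q^{-1/2}\sum_{h\bmod q}e(ah^2/q),\qquad
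  A_q(n)=q^{-3/2}\sum_{\substack{a\bmod q\\(a,q)=1}}\cG(a,q)^3e(-an/q).
\]
We use the following classical facts. Always $|\cG|\le\sqrt2$. For odd $q$ we
have $\cG(a,q)=\varepsilon_q(\frac aq)$, where $\varepsilon_q$ is $1$ or $i$
according as $q\equiv1$ or $3\bmod4$. For fixed $j$, the value $\cG(a,2^j)$
depends only on $a\bmod8$. Finally, $\cG(a,qq')=\cG(aq',q)\cG(aq,q')$ when
$(q,q')=1$, so that $A_q(n)$ is multiplicative in $q$.

Bateman~\cite{Bat} proved that $r_3(n)=2\pi\sqrt n\sum_{q\ge1}A_q(n)$ for
$n\ge1$, the series being convergent. By partial summation,
\[
  r_3(n)=2\pi\sqrt n\sum_Q\fS_Q(n),\qquad \fS_Q(n)=\sum_qW(q/Q)A_q(n).
\]

\begin{lemma}\label{lem:weyl}
For $n\ge1$ we have $\fS_Q(n)\ll(nQ)^\epsilon n^{1/6}Q^{-1/2}$.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime with $p^h\,\|\,n$. Evaluating the Gauss and Ramanujan
sums gives
\[
  p^jA_{p^j}(n)=
  \begin{cases}
    \varphi(p^j)p^{-j/2}&\text{if $j\le h$ and $j$ is even},\\
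    -p^{j/2-1}&\text{if $j=h+1$ is even},\\
    \big(\frac{-n/p^h}{p}\big)p^{h/2}&\text{if $j=h+1$ is odd},\\
    0&\text{otherwise}.
  \end{cases}
\]
Let $\chi_m$ be the nonprincipal character $(\frac{-4m}{\cdot})$, and let
$\zeta^{(2)}$ be $\zeta$ without its Euler factor at $2$. Comparing Euler
factors, we find
\[
  \sum_{q\ge1}\frac{A_q(n)}{q^s}
  =\Big(\sum_{j\ge0}\frac{A_{2^j}(n)}{2^{js}}\Big)\frac1{\zeta^{(2)}(2s+2)}
  \sum_{\substack{d^2\mid n\\d\text{ odd}}}\frac{L(s+1,\chi_{n/d^2})}{d^{1+2s}}.
\]
Here $A_{2^j}(n)\ll2^{-j/2}$, and $A_{2^j}(n)=0$ unless $2^j\mid8n$.

The Weyl bound~\cite{CoI,PY} states that
$L(\frac12+it,\chi)\ll(r(1+|t|))^{1/6+\epsilon}$ for characters modulo $r$. So the
series is holomorphic for $\Re s>-1/2$, and it is $O((n(1+|s|))^{1/6+\epsilon})$
on the line $\Re s=-1/2+\epsilon$. Mellin inversion on this line proves the
lemma.
\end{proof}

Define the blocks
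\[
  \cB(K,Q)=\sum_{n\in\Z}\Phi\Big(\frac{n-x}K\Big)\fS_Q(n).
\]

\begin{proposition}\label{prop:reduction}
We have
\[
  P_3(x)\ll R^{1+\delta+\epsilon}
  +R^{1+\epsilon}\max_{R^{1/10}\le K\le K_0}\ \max_{Q\le x}|\cB(K,Q)|.
\]
\end{proposition}

\begin{proof}
Apply~\eqref{eq:dyadic} with $c(n)=r_3(n)\ll n^{1/2+\epsilon}$, and use
Lemma~\ref{lem:smooth}. In each short sum, the terms with $n\notin[x/2,2x]$ are
negligible. Replacing $\sqrt n$ by $R$ costs $O(K^2R^{\epsilon-1})$. By
Lemma~\ref{lem:weyl}, discarding $Q>x$ costs $O(KR^{1/3+\epsilon})$.
\end{proof}

Poisson summation in $n$ gives
\begin{equation}\label{eq:poisson}
  \cB(K,Q)=K\sum_q\frac{W(q/Q)}{q^{3/2}}\sum_{\substack{a\in\Z\\(a,q)=1}}
  \cG(a,q)^3\,\widehat\Phi\Big(\frac{Ka}q\Big)e\Big(-\frac{xa}q\Big)
  =\frac{2K}{Q^{3/2}}\Re\Sigma.
\end{equation}
Here $\Sigma$ is~\eqref{eq:Sigma} with $\mu=\cG^3$, $y=-x$ and
$\omega(\xi_1,\xi_2)=\xi_2^{-3/2}W(\xi_2)\widehat\Phi(\xi_1/\xi_2)$.

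\section{Arithmetic Bounds for $\cB(K,Q)$}\label{sec:arithmetic}

In this section $K$ and $Q$ lie in the ranges of
Proposition~\ref{prop:reduction}. Lemma~\ref{lem:weyl} gives at once
\begin{equation}\label{eq:bound1}
  \cB(K,Q)\ll R^{1/3+\epsilon}KQ^{-1/2}.
\end{equation}
The second bound rests on the following consequence of the quadratic large
sieve.

\begin{lemma}[{\cite[Lemma 3.1]{BK}}]\label{lem:BKsieve}
For $B,T\ge1$,
\[
  \sum_{\substack{B\le b<2B\\b\text{ odd, squarefree}}}\sup_{\vartheta\in\mathbb R}
  \Big|\sum_{T\le t<2T}\Big(\frac tb\Big)e(\vartheta t)\Big|
  \ll(BT)^\epsilon\big(BT^{3/4}+B^{3/4}T^{5/4}\big).
\]
\end{lemma}

\begin{lemma}
We have
\begin{equation}\label{eq:bound2}
  \cB(K,Q)\ll R^\epsilon\big((QK)^{1/4}+Q^{1/2}K^{-1/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $q=2^jbc^2$, with $b,c$ odd and $b$ squarefree. Extend $\cG(a,q)^3$ by zero
when $(a,q)>1$. As a function of $a$, it is then $(\frac ab)1_{(a,c)=1}$ times a
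bounded function of period $8$. Detect the condition $(a,c)=1$ by M\"obius
inversion, writing $a=dt$ with $d\mid c$.

For fixed $j,c,d$, the variables $b\asymp Q/(2^jc^2)$ and $t\asymp A/d$ lie in
$O(1)$ dyadic ranges. Fourier inversion turns the periodic factor and the smooth
weight into additive characters of $t$, at bounded cost. Lemma~\ref{lem:BKsieve}
therefore gives
\[
  \Sigma\ll R^\epsilon\big(QA^{3/4}+Q^{3/4}A^{5/4}\big)
  \sum_{j,c}\sum_{d\mid c}(2^jc^2)^{-3/4}.
\]
The last sum converges. Now use~\eqref{eq:poisson} and $A=Q/K$.
\end{proof}

\section{A Bilinear Estimate}\label{sec:bilinear}

Let $K$ be large, let $k$ and $k'$ run over the integers in $[K/100,64K]$, and
let $\alpha,\beta\in[-5,5]$. The theorem of Robert and
Sargos~\cite[Theorem 2]{RS} gives
\begin{equation}\label{eq:RS}
  \#\big\{J<j_1,\dots,j_4\le2J:
  |\sqrt{j_1}+\sqrt{j_2}-\sqrt{j_3}-\sqrt{j_4}|\le\varrho\sqrt J\big\}
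  \ll J^\epsilon(J^2+\varrho J^4).
\end{equation}
We need an analogue that allows a real shift. Poisson summation supplies one,
because it turns the shift into a coefficient.

\begin{lemma}\label{lem:spacing}
Put $x_k=K/(k+\alpha)$. The number of quadruples with
$|x_{k_1}+x_{k_2}-x_{k_3}-x_{k_4}|\le\varrho$ is $O(K^\epsilon(K^2+\varrho K^4))$,
uniformly in $\alpha$ and $\varrho>0$.
\end{lemma}

\begin{proof}
By monotonicity we may assume $\varrho\ge K^{-2}$. Fix a smooth $w\ge0$,
compactly supported in $(0,\infty)$, with $w\ge1$ on $[1/200,65]$. By the
positivity of the Fej\'er kernel, the count is
\[
  \ll\varrho\int_0^{1/\varrho}|T(\xi)|^4\,d\xi,\qquad
  T(\xi)=\sum_{k\in\Z}w\Big(\frac{k+\alpha}K\Big)e\Big(\frac{\xi K}{k+\alpha}\Big).
\]
For $0\le\xi\le K^2$, Poisson summation and stationary phase give
\[
  T(\xi)=\frac{(\xi K)^{1/4}}{\sqrt2}\sum_{j\ge1}\frac{e(\frac18-j\alpha)}{j^{3/4}}\,
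  w\Big(\sqrt{\frac{\xi}{jK}}\Big)e\big(2\sqrt{\xi Kj}\big)
  +O\Big(1+\frac K{(1+\xi)^2}\Big).
\]
The error term contributes $O(K^4+1/\varrho)$ to the integral.

The sum over $j$ is empty unless $\xi\gg K$. For $\xi\in[L,2L]$ with
$K\ll L\le K^2$, it is supported on $j\asymp J=L/K$. Separate the variables in
$w$ by Mellin inversion and change variable to $\sqrt\xi$. Then~\eqref{eq:RS}
bounds the contribution of $[L,2L]$ by
\[
  K^\epsilon\cdot\frac{LK}{J^3}\cdot L\Big(J^2+\frac{J^4}L\Big)\ll K^{2+\epsilon}L,
\]
since $J^2\le L$. Summing over dyadic $L\le1/\varrho$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $|c_k|,|c'_{k'}|\le1$ and $|\Lambda|\gg K$. Then
\[
  \sum_{k,k'}c_kc'_{k'}\,e\Big(\frac{\Lambda K^2}{(k+\alpha)(k'+\beta)}\Big)
  \ll K^\epsilon\big(K^{3/2}|\Lambda|^{1/8}+K^{7/4}\big).
\]
\end{lemma}

\begin{proof}
We may take $\Lambda>0$. The double large sieve~\cite[Lemma 2.4]{BI} states that,
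for bounded real numbers $u_i,v_j$ and bounded coefficients,
\[
  \Big|\sum_{i,j}b_ib'_je(\Lambda u_iv_j)\Big|^2\ll\Lambda\cdot
  \#\{|u_i-u_{i'}|\le\Lambda^{-1}\}\cdot\#\{|v_j-v_{j'}|\le\Lambda^{-1}\}.
\]
Call the sum in the lemma $S$, and put $y_{k'}=K/(k'+\beta)$. By Cauchy's
inequality,
\begin{equation}\label{eq:cauchy}
  |S|^2\ll K\sum_{k_1',k_2'}\Big|\sum_ke\big(\Lambda x_k(y_{k_1'}-y_{k_2'})\big)\Big|.
\end{equation}
If $\Lambda\le K^2$, the double large sieve and Lemma~\ref{lem:spacing} give
\[
  |S|^4\ll K^2\cdot\Lambda\cdot K\cdot K^{4+\epsilon}\Lambda^{-1}=K^{7+\epsilon}.
\]
If $\Lambda>K^2$, apply Cauchy's inequality to~\eqref{eq:cauchy} to get
\[
  |S|^4\ll K^4\sum_{k_1,k_2}\sum_{k_1',k_2'}
  e\big(\Lambda(x_{k_1}-x_{k_2})(y_{k_1'}-y_{k_2'})\big).
\]
The same two tools now give $|S|^8\ll K^8\cdot\Lambda\cdot K^{4+\epsilon}$.
\end{proof}

\section{Near-Orthogonality of Farey Arcs}\label{sec:farey}

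Let $\gamma=\left(\begin{smallmatrix}a_1&a_2\\q_1&q_2\end{smallmatrix}\right)$
denote a matrix in $\mathrm{SL}_2(\Z)$ with positive entries. Let $w=(w_1,w_2)$
denote a pair of coprime positive integers, and write
\begin{equation}\label{eq:gammaw}
  a=a_1w_1+a_2w_2,\qquad q=q_1w_1+q_2w_2.
\end{equation}
We call a bounded function $\mu(a,q)$ \emph{admissible} if there are finitely
many bounded functions $\mu_j(w)$ with the following property. For each $\gamma$
there are an index $j=j(\gamma)$ and a number $|\varepsilon(\gamma)|\le1$ such
that, uniformly in $\gamma$ and $w$,
\begin{equation}\label{eq:admissible}
  \mu(a,q)=\varepsilon(\gamma)\mu_j(w)+O\Big(\frac{q_1}{qw_2}\Big).
\end{equation}
Products and complex conjugates of admissible functions are admissible. So is
any function of $a$ and $q$ modulo a fixed integer.

\begin{lemma}\label{lem:admissible}
The function $\cG(a,q)$ is admissible. So is $e(m\bar a/q)$ for fixed $m\in\Z$,
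where $a\bar a\equiv1\bmod q$.
\end{lemma}

\begin{proof}
Let $\theta(z)=\sum_{n\in\Z}e(n^2z)$. By Poisson summation, $\cG(a,q)$ is the
nontangential limit of $(-2i(qz-a))^{1/2}\theta(z)$ as $z\to a/q$. By modularity,
\[
  (q_1z+q_2)^{-1/2}\theta(\gamma z)=\varepsilon(\gamma)\theta_j(z),
\]
where $|\varepsilon(\gamma)|=1$ and $\theta_j$ depends only on the coset
$\Gamma_0(4)\gamma$. Also $q\cdot\gamma z-a=(w_2z-w_1)/(q_1z+q_2)$, and $q_1z+q_2$
is positive at $z=w_1/w_2$. Letting $z\to w_1/w_2$ gives~\eqref{eq:admissible}
with no error term, where
\[
  \mu_j(w)=\lim_{z\to w_1/w_2}(-2i(w_2z-w_1))^{1/2}\theta_j(z).
\]

For the second function, choose $w'$ with $w_1w_2'-w_2w_1'=1$, and put
$q'=q_1w_1'+q_2w_2'$. Then $q'\equiv\bar a\bmod q$ and
$q'/q=w_2'/w_2-q_1/(qw_2)$. We may therefore take $\mu_1(w)=e(mw_2'/w_2)$.
\end{proof}

The next proposition is the main estimate of the paper. Case (i) has the
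strength of Jutila's bound. Case (ii) is the new one.

\begin{proposition}\label{prop:main}
Let $\Sigma$ be as in~\eqref{eq:Sigma}, with $\mu$ admissible and $K$
sufficiently large. Put $N=|y|/K^2$. Suppose that $A\le N^{100}$, and that
$\partial_1^i\partial_2^j\omega\ll_{i,j}Z^j$ for some $1\le Z\ll N^{2/9}$. Let
$U\ge1$ satisfy one of the following:
\begin{enumerate}
  \item[(i)] $U^3K^2\le N$;
  \item[(ii)] $U^{11}K^4\le N^3$ and $U^6K^3\le N^2$.
\end{enumerate}
Then
\[
  \Sigma\ll N^\epsilon Z^{1/2}A\Big(\frac{K(N+A^2)}{U}\Big)^{1/2}.
\]
\end{proposition}

The proof occupies the rest of this section. By conjugation we may assume $y>0$,
and we may assume $A\ge1/8$. In both cases
\begin{equation}\label{eq:KU3}
  KU^3\le N.
\end{equation}

\subsection{The dissection}

Put $V=\sqrt U$. Let $I=[b_1/a_1,b_2/a_2]$ run over the intervals between
consecutive fractions in $[0,1]$ with denominator at most $V$. Then
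$a_1b_2-a_2b_1=1$ and $a_1+a_2>V$, and the pair $(a_1,a_2)$ determines $I$.

The fractions $q/a$ occurring in $\Sigma$ lie in $[K/64,64K]$. Apart from
$O(KU)$ endpoints, each lies inside exactly one translate $k+I$, with
$k\in[K/100,64K]$. The fractions inside $k+I$ are given bijectively
by~\eqref{eq:gammaw}, with $q_i=b_i+ka_i$.

Now insert~\eqref{eq:admissible}. We have $q_1/q\ll a_1/A$ and $w_1\ll A/a_1$, so
its error term contributes $O(\log N)$ for each of the $O(KU)$ translates.
By~\eqref{eq:KU3} we have $KU\le(KN/U)^{1/2}$. Thus these errors and the
endpoints are acceptable.

Fix the index $j$, and restrict to the arcs with $V_i\le a_i<2V_i$, where
$V_1,V_2$ are powers of $2$. There are $O(\log^2N)$ such choices. Put
$U_0=V_1V_2\le U$. Since $a_1+a_2>V\ge\max(a_1,a_2)$, we have
$\max(V_1,V_2)>V/4$, and the number of these arcs is
\begin{equation}\label{eq:arcs}
  \ll\min(V_1,V_2)^2\ll U_0^2/U.
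\end{equation}

We use the coordinates
\[
  r(w)=V_1w_1+V_2w_2,\qquad z(w)=V_1w_1/r(w)\in(0,1),
\]
and the functions
\[
  \sa_I(z)=\frac{a_1z}{V_1}+\frac{a_2(1-z)}{V_2},\qquad
  t_I(z)=\frac1{\sa_I(z)}\Big(\frac{b_1z}{V_1}+\frac{b_2(1-z)}{V_2}\Big).
\]
Then $a=r\,\sa_I(z)$ and $q/a=k+t_I(z)$. For $-1/4\le z\le5/4$ we have
\begin{equation}\label{eq:tI}
  \frac34\le\sa_I(z)\le\frac94,\qquad |t_I(z)|\le\frac32,\qquad
  t_I'(z)=-\frac1{U_0\sa_I(z)^2}.
\end{equation}
Only those $w$ with $r(w)\le8A$ matter. There are $O(A^2/U_0)$ of them. Their
points $z(w)$ are $\gg U_0/A^2$ apart, because
\[
  z(w)-z(w')=\frac{U_0(w_1w_2'-w_1'w_2)}{r(w)r(w')}.
\]

\subsection{Reduction to a mean square}

Write
$\omega(\xi_1,\xi_2)=\iint\widetilde\omega(s,\nu)\xi_1^{is}\xi_2^{i\nu}\,ds\,d\nu$.
Cauchy's inequality and Plancherel's theorem give
$\iint|\widetilde\omega|\ll Z^{1/2}$. The range $\max(|s|,|\nu|)>N^{1/4}$ is
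negligible. So it suffices to bound $\sum_w|F(z(w))|$, where
\[
  F(z)=\phi(z)\sum_I\sum_kc_{I,k}\,\sa_I(z)^{i(s+\nu)}(k+t_I(z))^{i\nu}\,
  e\Big(\frac y{k+t_I(z)}\Big).
\]
Here $|s|,|\nu|\le N^{1/4}$ and $|c_{I,k}|\le1$. The real function $\phi$ is
fixed and smooth, equals $1$ on $[0,1]$, and is supported in $(-1/4,5/4)$.

Put $X=N/U_0$. By~\eqref{eq:KU3} we have $X\ge\max(K,N^{2/3})$. The $n$-th
derivative of each summand of $F$ is $O_n(X^n)$. Hence, up to a negligible error,
$\widehat F$ is supported in $|\xi|\le XN^\epsilon$. Cauchy's inequality and the
large sieve then give, apart from a negligible term,
\begin{equation}\label{eq:sieve}
  \Big(\sum_w|F(z(w))|\Big)^2\ll
  N^\epsilon\,\frac{A^2}{U_0}\cdot\frac{N+A^2}{U_0}\int|F(z)|^2\,dz.
\end{equation}

Write $\int|F|^2=\sum_{I,I'}\mathcal J(I,I')$ by expanding the square. We will
prove that
\begin{equation}\label{eq:claim}
  \sum_{I,I'}|\mathcal J(I,I')|\ll N^\epsilon K\cdot\#\{I\}.
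\end{equation}
Together with~\eqref{eq:arcs} and~\eqref{eq:sieve}, this proves the proposition.

First let $I=I'$. The terms with $k=k'$ give $O(K)$. For $k\ne k'$, the total
phase, including the logarithmic term coming from $\nu$, has derivative of size
$X|k-k'|/K$ and second derivative $O(X|k-k'|/K)$. Integrating by parts once, we
get
\[
  \mathcal J(I,I)\ll K+K^2X^{-1}\log K\ll K\log K.
\]

\subsection{Inner products of distinct arcs}

Now let $I\ne I'$, and put $D=a_1a_2'-a_1'a_2$. Then $0<|D|<4U_0$. By symmetry we
may assume $D>0$. For given $I$ and $D$, the pair $(a_1',a_2')$ is determined up
to adding a multiple of $(a_1,a_2)$, so there are $O(1)$ arcs $I'$. Put
\[
  \Delta=D/U_0,\qquad\Lambda=N/D.
\]

We change variable to $u=\sa_{I'}(z)/\sa_I(z)\in[1/3,3]$. Then
$du/dz=-\Delta/\sa_I(z)^2$. By~\eqref{eq:tI}, there are constants
$\alpha,\beta\in[-9/2,9/2]$ such that
\[
  t_I=\alpha+\frac uD,\qquad t_{I'}=\beta-\frac1{Du}.
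\]
Write $p=D(k+\alpha)$ and $p'=D(k'+\beta)$, both of size $DK$. We obtain
\[
  \mathcal J(I,I')=\frac1\Delta\sum_{k,k'}c_{I,k}\overline{c_{I',k'}}
  \int g(u)\,u^{-is}\Big(\frac{p+u}{p'u-1}\Big)^{i\nu}e(\Theta(u))\,du,
\]
where
\[
  \Theta(u)=\frac{yD}{p+u}-\frac{yDu}{p'u-1}.
\]
The function $g=\phi(z)^2\sa_I(z)^2$ does not depend on $k$ or $k'$. It is
supported in an interval of length $O(\Delta)$, and $g^{(n)}\ll_n\Delta^{-n}$.

We compute
\[
  \Theta'(u)=yD\Big(\frac1{(p'u-1)^2}-\frac1{(p+u)^2}\Big).
\]
The stationary point is determined by $p+u=p'u-1$. Thus
\begin{equation}\label{eq:u0}
  u_0=\frac{p+1}{p'-1}\asymp1,\qquad
  \Theta(u_0)=yD\,\frac{p'-p-2}{pp'+1},\qquad
  \Theta''(u_0)=-\frac{2yD(p'-1)}{(p+u_0)^3}.
\end{equation}
The factor with exponent $i\nu$ equals $1$ at $u_0$. On any fixed compact subset
of $(0,\infty)$ we have $|\Theta'(u)|\asymp\Lambda|u-u_0|$, and
$\Theta^{(n)}\ll_n\Lambda$ for $n\ge1$.

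The $n$-th derivative of the amplitude is $O_n(M^n)$, where
$M=\Delta^{-1}+N^{1/4}$. By~\eqref{eq:KU3}, $M^2/\Lambda\ll N^{-1/6}$. The
stationary phase expansion~\cite[Theorem 7.7.5]{Hor}, taken to sufficiently many
terms, shows that the integral equals
\[
  g(u_0)u_0^{-is}|\Theta''(u_0)|^{-1/2}e\big(\Theta(u_0)-\tfrac18\big)
  +O(M^2\Lambda^{-3/2}).
\]
For fixed $I$, the error terms contribute
\[
  \ll K^2\sum_{D<4U_0}\Big(\frac{U_0^3}{D^{3/2}N^{3/2}}+\frac{U_0D^{1/2}}N\Big)
  \ll\frac{K^2U^3}N\le K.
\]
It remains to sum over $D$ the absolute values of
\[
  \mathcal M=\frac1\Delta\sum_{k,k'}c_{I,k}\overline{c_{I',k'}}\,
  g(u_0)u_0^{-is}|\Theta''(u_0)|^{-1/2}e(\Theta(u_0)).
\]
We divide the range at $D_0=4(N/K^2)^{1/3}$.

\subsection{Small determinants}

For each $k'$, there are $O(1+K\Delta)$ values of $k$ with $g(u_0)\ne0$. Hence
\[
  \mathcal M\ll\frac{K(1+K\Delta)}{\Delta\Lambda^{1/2}}
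  =\frac{KU_0}{(ND)^{1/2}}+\frac{K^2D^{1/2}}{N^{1/2}}.
\]
The sum over $D\le\min(D_0,4U_0)$ is
\[
  \ll KU^{3/2}N^{-1/2}+K^2D_0^{3/2}N^{-1/2}\ll K.
\]
In case (i) we have $4U_0\le D_0$, and~\eqref{eq:claim} follows.

\subsection{Large determinants}

Suppose that (ii) holds and $D>D_0$. Put $\xi=1/(p+1)$ and $\zeta=1/(p'-1)$.
By~\eqref{eq:u0},
\[
  \frac{\Theta(u_0)}{yD}=\frac{\xi-\zeta}{1-\xi+\zeta}.
\]
The mixed terms of degree at most three in its Taylor series are
$-2\xi\zeta-3\xi^2\zeta+3\xi\zeta^2$. Therefore
\[
  \frac{\Theta(u_0)}{yD}=\frac\xi{1-\xi}-\frac\zeta{1+\zeta}
  -\frac{2\xi\zeta}{(1-\frac32\xi)(1+\frac32\zeta)}+E(\xi,\zeta),
\]
where $E$ is analytic and vanishes to order four at the origin. In terms of $k$
and $k'$, this says
\begin{equation}\label{eq:phase}
  \Theta(u_0)=\frac y{k+\alpha}-\frac y{k'+\beta}
  -\frac{2\Lambda K^2}{(k+\alpha-\frac1{2D})(k'+\beta+\frac1{2D})}+yDE(\xi,\zeta).
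\end{equation}

We now separate the variables in every factor of $\mathcal M$ except the one
given by the third term of~\eqref{eq:phase}.
\begin{itemize}
  \item As a function of $(k/K,k'/K)$, the term $yDE$ and all its derivatives are
  $O(yD/(DK)^4)=O(N/(D^3K^2))=O(1)$. Thus
  $\Lambda^{1/2}|\Theta''(u_0)|^{-1/2}e(yDE)$ has bounded derivatives of every
  order. A Fourier series separates it at bounded cost.
  \item The Mellin transform of $g$ at $i\tau$ is $O(\Delta(1+\Delta|\tau|)^{-2})$,
  so it has bounded $L^1$ norm. Since $u_0$ is a function of $k$ times a function
  of $k'$, this separates $g(u_0)u_0^{-is}$ at bounded cost.
  \item The first two terms of~\eqref{eq:phase} are absorbed into the
  coefficients.
\end{itemize}
Since $\Lambda\gg N/U\ge K$, Lemma~\ref{lem:bilinear} applies. It gives
\[
  \mathcal M\ll K^\epsilon\frac{U_0}{(ND)^{1/2}}
  \Big(K^{3/2}\Big(\frac ND\Big)^{1/8}+K^{7/4}\Big).
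\]
The sum over $D<4U_0$ is
\[
  \ll K^{1+\epsilon}\Big(\frac{U^{11/8}K^{1/2}}{N^{3/8}}
  +\frac{U^{3/2}K^{3/4}}{N^{1/2}}\Big)\ll K^{1+\epsilon},
\]
by (ii). This proves~\eqref{eq:claim} and completes the proof of
Proposition~\ref{prop:main}.\qed

\section{The Sphere Problem}\label{sec:sphere}

We first record the third bound for the blocks.

\begin{lemma}
For $R^{1/10}\le K\le K_0$ and $Q\le R$,
\begin{equation}\label{eq:bound3}
  \cB(K,Q)\ll R^{8/11+\epsilon}K^{-1/22}Q^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\cG^3$ in~\eqref{eq:poisson} is admissible by
Lemma~\ref{lem:admissible}. We have $N=R^2/K^2\ge A^2$ and $Z=1$. Take
$U=N^{3/11}K^{-4/11}$. The first condition in (ii) holds with equality. The
second reads $K^9\le N^4$, that is, $K\le R^{8/17}$. This holds because
$53/138<8/17$, and it also implies $U\ge1$. Proposition~\ref{prop:main} gives
\[
  \cB(K,Q)\ll R^\epsilon Q^{-1/2}(KN/U)^{1/2},
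\]
and $KN/U=R^{16/11}K^{-1/11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Proposition~\ref{prop:reduction}, it suffices to prove
$\cB(K,Q)\ll R^{\delta+\epsilon}$. If $Q>R$, then~\eqref{eq:bound1} gives
$O(K_0R^{-1/6+\epsilon})$, which is enough. Assume $Q\le R$.

Suppose first that the term $(QK)^{1/4}$ dominates in~\eqref{eq:bound2}. The
geometric mean of~\eqref{eq:bound2} and~\eqref{eq:bound1}, with weights $2/3$ and
$1/3$, gives
\[
  \cB(K,Q)\ll R^{1/9+\epsilon}K^{1/2}\le R^{251/828+\epsilon}.
\]
This is enough, since $\delta=255/828$.

Otherwise $\cB(K,Q)\ll R^\epsilon Q^{1/2}K^{-1/4}$. Taking the geometric mean
with~\eqref{eq:bound1} and with~\eqref{eq:bound3} gives
\[
  \cB(K,Q)\ll R^\epsilon\min\big(R^{1/6}K^{3/8},\ R^{4/11}K^{-13/88}\big).
\]
The first expression increases with $K$ and the second decreases. Both equal
$R^{85/276}$ at $K=R^{26/69}$. Hence
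$P_3(x)\ll R^{361/276+\epsilon}=x^{361/552+\epsilon/2}$.
\end{proof}

\section{Cusp Forms of Half-Integral Weight}\label{sec:cusp}

We prove Theorem~\ref{thm:cusp} in the form
$\sum_{n\le x}\lambda(n)\ll R^{5/7+\epsilon}$. The standard facts used below can
be found in~\cite[Chapters 3--5 and 10]{Iw} and~\cite{Shi}.

Since $\kappa>2$, the cusp forms are spanned by Poincar\'e series. We may
therefore assume that, for a fixed $m\ge1$ and all $n\ne m$,
\begin{equation}\label{eq:poincare}
  \lambda(n)=2\pi i^{-\kappa}\sum_{q\ge1}\frac1q
  J_{\kappa-1}\Big(\frac{4\pi\sqrt{mn}}q\Big)
  \sum_{\substack{a\bmod q\\(a,q)=1}}\mu(a,q)e\Big(\frac{na}q\Big).
\end{equation}
If $\chi$ is the character of $f$, the coefficient here is
\[
  \mu(a,q)=1_{\ell\mid q}\,\overline{\chi(a)}\,
  \overline{\Big(\frac{\cG(a,q)}{1+i}\Big)}^{\,2\kappa}e\Big(\frac{m\bar a}q\Big).
\]
We have used that $\cG(a,q)/(1+i)=\varepsilon_a^{-1}(\frac qa)$ is the theta
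multiplier when $4\mid q$ and $a>0$. By Lemma~\ref{lem:admissible}, both
$\mu(a,q)$ and $\mu(-a,q)$ are admissible.

The standard square-root bound for the inner sums in~\eqref{eq:poincare} gives
$\lambda(n)\ll n^{1/4+\epsilon}$. Apply~\eqref{eq:dyadic} with $K_0=R^{4/7}$. Its
error term is $O(R^{3/5+\epsilon})$.

\subsection{The smooth part}

Up to a negligible error for $t>0$, write
$\eta((t-x)/K_0)=g_0(t/x)+g(t)$. Here $g_0$ is a fixed smooth function that equals
$1$ on $[0,1/2]$ and vanishes beyond $3/4$. The function $g$ is supported in
$[x/2,2x]$, has bounded total variation, and satisfies $g^{(j)}\ll_jK_0^{-j}$.

The Dirichlet series of $\lambda(n)$ is entire and of polynomial growth in
vertical strips, so $g_0$ contributes $O(1)$. Its functional equation gives the
Voronoi formula
\[
  \sum_n\lambda(n)g(n)=\frac{2\pi}{\sqrt\ell}\sum_{n\ge1}\lambda^*(n)
  \int g(t)J_{\kappa-1}\big(4\pi\sqrt{nt/\ell}\big)\,dt.
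\]
The $\lambda^*(n)$ are the normalized coefficients of the Fricke transform of
$f$, and they satisfy $\sum_{n\le T}|\lambda^*(n)|^2\ll T$.

One integration by parts bounds the integral by $O(x^{1/4}n^{-3/4})$. Further
integrations show that the terms with $n>x^{1+\epsilon}/K_0^2$ are negligible. So
the smooth part is $O(R^{1+\epsilon}K_0^{-1/2})=O(R^{5/7+\epsilon})$.

\subsection{The short sums}

Let $R^{1/10}\le K\le R^{4/7}$, and insert~\eqref{eq:poincare} into
$\sum_n\lambda(n)\Phi((n-x)/K)$. We have
$\xi J_{\kappa-1}'(\xi)\ll\min(\xi^{1/2},\xi^{3/2})$. So replacing $n$ by $x$
inside the Bessel function costs $O(K^2/R)$, even when the sums over $a$ are
estimated trivially.

Extend the sum to all $n\in\Z$, apply Poisson summation, and insert the weights
$W(q/Q)$. Each $Q$ contributes two terms of the form $(K/Q)\,C_Q\Sigma$, one for
each sign of $a$. In these terms $y=\pm x$, and $\omega$ satisfies the derivative
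bounds of Proposition~\ref{prop:main}, where
\[
  Z=\max(1,R/Q),\qquad C_Q=\min\big((Q/R)^{1/2},(R/Q)^{3/2}\big).
\]

The trivial bound $\Sigma\ll AQ$ shows that each term is $O(QC_Q)$. The ranges
$Q\le R^{17/21}$ and $Q\ge R^2$ therefore contribute $O(R^{5/7})$.

In the remaining range, $N=R^2/K^2\ge R^{6/7}$ and $Z\le R^{4/21}\le N^{2/9}$.
Take $U=R^{4/7}/K\ge1$. If $K\le R^{2/7}$, then
\[
  U^3K^2=R^{12/7}K^{-1}\le N,
\]
so (i) holds. If $R^{2/7}\le K\le R^{4/7}$, then
\[
  U^{11}K^4=R^{44/7}K^{-7}\le N^3,\qquad U^6K^3=R^{24/7}K^{-3}\le N^2,
\]
so (ii) holds. Since $A^2=N(Q/R)^2$, Proposition~\ref{prop:main} bounds each term
by
\[
  R^\epsilon C_QZ^{1/2}\Big(1+\frac QR\Big)\Big(\frac{KN}U\Big)^{1/2}
  \ll R^\epsilon\Big(\frac{R^2}{KU}\Big)^{1/2}=R^{5/7+\epsilon}.
\]
Summing over $K$ and $Q$ proves Theorem~\ref{thm:cusp}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:harmonic}]
If $Y$ has degree $d\ge1$, then $\sum_{p\in\Z^3}Y(p)e(|p|^2z)$ is a cusp form of
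weight $d+3/2$ on $\Gamma_0(4)$. Its normalized coefficients satisfy
$\sum_{|p|^2=n}Y(p/|p|)=\lambda(n)n^{1/4}$. Theorem~\ref{thm:cusp} and partial
summation give the exponent $5/14+1/4=17/28$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, untitled note announcing proofs of the Riemann
hypothesis and of GRH for Dirichlet $L$-functions, 20 November 2026.

\bibitem{Bat} P. T. Bateman, \emph{On the representations of a number as the sum
of three squares}, Trans. Amer. Math. Soc. \textbf{71} (1951), 70--101.

\bibitem{BK} C. Bellotti and B. Kerr, \emph{On the Gauss sphere problem},
arXiv:2610.29636.

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of
$\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa \textbf{13} (1986), 449--472.

\bibitem{CI} F. Chamizo and H. Iwaniec, \emph{On the sphere problem}, Rev. Mat.
Iberoamericana \textbf{11} (1995), 417--429.

\bibitem{Chen} J.-R. Chen, \emph{Improvement on the asymptotic formulas for the
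number of lattice points in a region of three dimensions (II)}, Sci. Sinica
\textbf{12} (1963), 751--764.

\bibitem{CoI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central
values of automorphic $L$-functions}, Ann. of Math. \textbf{151} (2000),
1175--1216.

\bibitem{EK} A.-M. Ernvall-Hyt\"onen and K. Karppinen, \emph{On short exponential
sums involving Fourier coefficients of holomorphic cusp forms}, Int. Math. Res.
Not. (2008).

\bibitem{FI} \'E. Fouvry and H. Iwaniec, \emph{Exponential sums with monomials},
J. Number Theory \textbf{33} (1989), 311--333.

\bibitem{HB} D. R. Heath-Brown, \emph{Lattice points in the sphere}, in Number
Theory in Progress, Vol. 2, de Gruyter, 1999, 883--892.

\bibitem{HMSS} R. Holowinsky, R. Munshi, P. Sharma and J. Streipel,
\emph{Sub-Weyl bound for $GL(2)$ via trivial delta}, preprint, 2025.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
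Operators I}, Springer, 1983.

\bibitem{HKLW} T. A. Hulse, C. I. Kuan, D. Lowry-Duda and A. Walker, \emph{Second
moments in the generalized Gauss circle problem}, Forum Math. Sigma \textbf{6}
(2018).

\bibitem{Iw} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Amer.
Math. Soc., 1997.

\bibitem{Jar} V. Jarn\'ik, \emph{\"Uber die Mittelwerts\"atze der
Gitterpunktlehre V}, \v{C}asopis P\v{e}st. Mat. Fys. \textbf{69} (1940), 148--174.

\bibitem{Jut} M. Jutila, \emph{Lectures on a Method in the Theory of Exponential
Sums}, Tata Institute of Fundamental Research, 1987.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$}, preprint, 30 September 2026.

\bibitem{PY} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet
$L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172}
(2023), 1879--1960.

\bibitem{RS} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums
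with monomials}, J. Reine Angew. Math. \textbf{591} (2006), 1--20.

\bibitem{Shi} G. Shimura, \emph{On modular forms of half integral weight}, Ann.
of Math. \textbf{97} (1973), 440--481.

\bibitem{Vin} I. M. Vinogradov, \emph{On the number of integer points in a
sphere}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 957--968.

\bibitem{Zh} F. Zheng, preprint on the sphere problem weighted by harmonic
polynomials (cited from memory, for comparison only).

\end{thebibliography}

\end{document}
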